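\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\x}{{\bf x}}
\newcommand{\y}{{\bf y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Polynomial trace reconstruction]{Polynomial trace reconstruction with generic deletion probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A trace of a string $\x=(x_0,\dots,x_{n-1})$ is the subsequence left after each $x_k$ is deleted independently with probability $q_k$. When all $q_k$ equal a constant $q\in(0,1)$, some strings cannot be reconstructed from polynomially many traces. We show that this obstruction disappears when the deletion probabilities vary generically. Suppose that the $q_k$ are drawn once, independently and with bounded densities, that they are known, and that the retention probabilities lie in an interval $[p_-,p_+]$ with $p_+<2p_-$. Then every fixed string can be reconstructed with high probability from polynomially many traces, in polynomial time. A random perturbation of size $n^{-1/\log\log n}$ of any constant deletion probability is enough. If the random probabilities are hidden, then $\exp(c\log^2 n)$ traces can be necessary.
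\end{abstract}

\maketitle

\section{Introduction}

Write $[m]=\{0,\dots,m-1\}$, and let $\x\in[m]^n$ be an unknown string. Given retention probabilities $p_0,\dots,p_{n-1}\in(0,1]$, the deletion channel treats the positions $k\in[n]$ independently, as follows.
\begin{itemize}
\item (retention) The letter $x_k$ is kept with probability $p_k$.
\item (deletion) The letter $x_k$ is erased with probability $q_k=1-p_k$.
\end{itemize}
The letters that are kept, in order and without their positions, form a \emph{trace}. We receive $T$ independent traces, all produced with the same probabilities, and wish to recover $\x$. The central question about this problem has been whether $T$ can be polynomial in $n$ when a constant fraction of the letters is deleted.

Most work concerns the case $q_k\equiv q$. The upper bound $\exp(\wt O(n^{1/2}))$ of Holenstein, Mitzenmacher, Panigrahy and Wieder \cite{HMPW} was lowered to $\exp(O(n^{1/3}))$ by De, O'Donnell and Servedio \cite{DOS} and by Nazarov and Peres \cite{NP}, and to $\exp(\wt O(n^{1/5}))$ by Chase \cite{Ch}. Burudgunte, Valiant and Wang \cite{BVW} recently obtained a quasipolynomial bound. Preprints of OpenAI give the bound $\exp((\log n)^{3+o(1)})$ \cite{OA2}, a quasipolynomial time algorithm \cite{OA1}, and a lower bound of $n^{\Omega(\log\log n)}$ for every fixed $q\in(0,1)$ \cite{OA3}. So for $q_k\equiv q$ the answer is no. Polynomial bounds at a constant deletion rate are known under assumptions on the string, for instance when it is random \cite{BKKM,HMPW,PZ,HPPZ} or randomly perturbed \cite{CDLSS}.

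Hartung, Holden and Peres \cite{HHP}, motivated by mutation rates that change along a genome, let $q_k$ depend on $k$. They proved that $\exp(O(n^{1/3}))$ traces suffice when the probabilities are known and are $2$-periodic or weakly monotone. The latter case includes retention probabilities in an interval $[p_-,p_+]$ with $p_+<2p_-$. To our knowledge no better bound has been published in this setting.

\subsection{Main result}
We show that in the setting of \cite{HHP} the answer is yes for typical probabilities, with no assumption on the string.

\begin{theorem}\label{thm.main}
Let $0<p_-<p_+\le1$ with $p_+<2p_-$, and let $m\ge2$. There are a constant $C$ and an algorithm such that the following holds for all large $n$ and all $\rho\in[1,n]$. Let $p_0,\dots,p_{n-1}$ be independent random variables in $[p_-,p_+]$ with densities bounded by $\rho$. For every $\x\in[m]^n$, given $\rho$, $(p_k)$ and
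\[
T=\big\lceil\big(n\rho^{\log\log n}\big)^C\big\rceil
\]
traces of $\x$, the algorithm returns $\x$ with probability at least $1-1/n$. It runs in time polynomial in $T$. In particular, the number of traces and the running time are polynomial in $n$ if $\rho\le n^{1/\log\log n}$.
\end{theorem}

The probability is over both $(p_k)$ and the traces, and the $p_k$ need not be identically distributed. For example, fix any $q\in(0,1)$ and let the $q_k$ be uniform on $[q,q+\eps]$. For $\eps=n^{-1/\log\log n}$ reconstruction is polynomial, while for $\eps=0$ it is not \cite{OA3}. For $\eps=1/n$ the bound is $n^{O(\log\log n)}$. No polynomial bound can hold for $\eps=n^{-\omega(1)}$, because the perturbation moves the law of $T$ traces by at most $Tn\eps$ in total variation.

As usual in smoothed analysis, the string is fixed before the perturbation is drawn. We do not know whether a single typical sequence $(p_k)$ serves all strings at once, and we do not improve the upper bound for $q_k\equiv q$. A typical list of $n$ independent sequences does serve all strings, by a majority vote and a union bound.

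The algorithm uses the values of the $p_k$. Our second result shows that it must.

\begin{theorem}\label{thm.hidden}
Let $0<p_-<p_+<1$, and let $p_0,\dots,p_{n-1}$ be independent and uniform on $[p_-,p_+]$, but not revealed. There are $c>0$ and distinct $\x,\y\in\{0,1\}^n$ such that, for $T\le\exp(c\log^2n)$, the laws of $T$ traces of $\x$ and of $T$ traces of $\y$ are at total variation distance $o(1)$.
\end{theorem}

The proof of Theorem \ref{thm.main} rests on one observation. If $x_s\ne x_{s+1}$, then exchanging $p_s$ and $p_{s+1}$ changes the law of the trace by a term that is localized exactly at $s$. Thus generic probabilities make every change of letter an anchor for alignment, even in a periodic string. The long periodic stretches that hide positions in \cite{OA3} then hide nothing.

Several ingredients come from earlier work. Reconstructing one letter at a time with anchors in the known prefix goes back to \cite{HMPW,PZ,HPPZ}. The generating function \eqref{eq.phi} and its evaluation at $-q_k/p_k$ are from \cite{HHP}, which builds on \cite{DOS,NP}. We take from \cite{BVW} the plan of zooming out from the first unknown letter through $O(\log\log n)$ scales, and the use of subharmonicity for sequences with an abrupt start. In \cite{BVW,OA2} each scale raises the signal to a power. Here it multiplies the signal by a factor that is typically polynomial in the scale, which is why the final bound is polynomial.

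{\bf Outline of the paper:} Section \ref{sec.prep} introduces the statistics we use and proves the estimates needed at a single scale. The randomness of the $p_k$ enters in Section \ref{sec.anchor}. In Section \ref{sec.known} we join the scales into a test for the next letter and prove Theorem \ref{thm.main}. Theorem \ref{thm.hidden} is proved in Section \ref{sec.hidden}.

\section{Preparatory lemmas}\label{sec.prep}

Strings are binary until the end of the proof of Theorem \ref{thm.main}. The constants $c,C>0$ depend only on $p_-,p_+$ and may change from line to line, and $n$ is large. Put
\[
\lambda=(\log n)^{1.1},\qquad Q=n\rho^{\log\log n}.
\]
A quantity is \emph{negligible} if it is $O(e^{-c\lambda})$. Since $\log Q=o(\lambda)$, it stays negligible when multiplied by a fixed power of $Q$. Except in Section \ref{sec.anchor} and where stated, $\E$ averages over the deletions only.

\subsection{Chains}
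Let $N_{u,t}$ be the number of retained positions in $[u,t)$, and let
\begin{equation}\label{eq.phi}
\phi_{u,t}(w)=\E\, w^{N_{u,t}}=\prod_{u\le \ell<t}(q_\ell+p_\ell w).
\end{equation}
If $|w|=1-1/H$ with $H\ge4$, and $|\arg w|\le\theta\le1/2$, then each factor has real part at least $1-1/H-\theta^2/2$. Hence
\begin{equation}\label{eq.lower}
|\phi_{u,t}(w)|\ge\exp\big(-2(t-u)(1/H+\theta^2)\big).
\end{equation}
Put $w_k=-q_k/p_k$, so that $q_k+p_kw_k=0$. For $z\in[0,1]$ the number $q_\ell+p_\ell zw_k$ lies between $1-p_\ell$ and $1-p_\ell/p_k$. Since $p_+<2p_-$, there are $\vartheta<1$ and a complex neighborhood $\Omega$ of $[0,1]$, depending only on $p_-,p_+$, such that
\begin{equation}\label{eq.Omega}
|q_\ell+p_\ell zw_k|\le\vartheta\qquad\text{for all $z\in\Omega$ and all $k,\ell$.}
\end{equation}
Let $z_0=p_-/2$. Then $|zw_k|\le1/2$ for $|z|\le z_0$.

A \emph{link} is a pair $(g,b)$, where $g$ is a function on binary words and $b:\{0,1\}\to\{0,1\}$. It has a \emph{size} $W\ge1$ and a \emph{scale} $H\ge\lambda$, and is of one of two kinds.
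\begin{itemize}
\item (counting) $g(\omega)=\kappa(|\omega|)$, where $\kappa$ is real and $|\kappa(k)|\le W(1-1/H)^k$.
\item (selecting) $g(\omega)=W'(1-1/H)^{k}(zw_e)^{k'}$, where $0<W'\le W$, the position $e$ and a letter $\alpha$ are fixed, and $\omega$ has $k$ letters equal to $\alpha$ and $k'$ others.
\end{itemize}
The complex parameter $z$ is shared by all selecting links. A \emph{chain} is a sequence of links $(g_1,b_1),\dots,(g_K,b_K)$. Its statistic is
\[
F(\omega)=\sum\prod_{i=1}^Kg_i(\omega^i)\,b_i(\eta_i),
\]
where the sum is over all ways to write $\omega=\omega^1\eta_1\cdots\omega^K\eta_K\omega^{K+1}$ with words $\omega^i$ and letters $\eta_i$. The empty chain has $F=1$. Let $G^\x(u)$ be the expectation of $F$ on a trace of $(x_u,\dots,x_{n-1})$. Both $F$ and $G^\x(u)$ are polynomials in $z$.

\begin{lemma}\label{lem.chain}
Let $g_1^\x(u,t)$ be the expectation of $g_1$ on a trace of $(x_u,\dots,x_{t-1})$, and let $G^{+,\x}$ belong to the chain with its first link removed. Then
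\begin{equation}\label{eq.rec}
G^\x(u)=\sum_{t\ge u}g_1^\x(u,t)\,p_t\,b_1(x_t)\,G^{+,\x}(t+1).
\end{equation}
Let $M$ be the product of $CWH$ over the links, for a suitable $C\geq 1$. Then $|F|\le M$ for $|z|\le z_0$, and $|G^\x(u)|\le M$ for $z\in\Omega$. If $\x$ and $\y$ agree before position $d$ and all scales are at most $H^*$, then for $u\le d$ and $z\in\Omega$,
\begin{equation}\label{eq.decay}
|G^\x(u)-G^\y(u)|\le2M\exp\big(-p_-(d-u)/(2H^*)\big).
\end{equation}
\end{lemma}
\begin{proof}
Summing over the original position $t$ of $\eta_1$ gives \eqref{eq.rec}. For $|z|\le z_0$, every link has $|g(\omega)|\le W(1-1/H)^{|\omega|}$. For $z\in\Omega$, every link has $|g^\x(u,t)|\le We^{-p_-(t-u)/H}$, by \eqref{eq.phi} and \eqref{eq.Omega}. Summing geometric series gives the bounds on $F$ and $G^\x$.

Iterating \eqref{eq.rec} writes $G^\x(u)$ as a sum over $u\le t_1<\dots<t_K$. The terms with $t_K<d$ are the same for $\x$ and $\y$. In every other term the $K$ gaps, each increased by one, add up to more than $d-u$. Half of the decay of each gap therefore gives the exponential factor in \eqref{eq.decay}, and the other half makes the sum converge.
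\end{proof}

We will want $z=1$, where $F$ may be large. The next lemma, which is Barvinok's interpolation method \cite{Ba}, passes from small $z$ to $z=1$.

\begin{lemma}\label{lem.extra}
There is $\beta>1$ such that for every $N$ there are explicit $c_0,\dots,c_N\in[0,1]$ with the following property. For every polynomial $f(z)=\sum f_iz^i$, the number $\wh f=\sum_{i\le N}c_if_i$ satisfies
\[
|\wh f-f(1)|\le C\beta^{-N}\sup_\Omega|f|,\qquad |\wh f|\le C^{N+1}\max_{|z|\le z_0}|f(z)|.
\]
\end{lemma}
\begin{proof}
Let $\psi(\zeta)=\log(1-\xi\zeta)/\log(1-\xi)$ and $\beta=(1+\xi)/(2\xi)$. If $\xi<1$ is close enough to $1$, then $\psi$ maps $\{|\zeta|\le\beta\}$ into $\Omega$. It has nonnegative coefficients, $\psi(0)=0$ and $\psi(1)=1$. Let $c_i$ be the sum of the coefficients of $\psi^i$ up to degree $N$. Then $\wh f$ is the degree $N$ Taylor polynomial of $f\circ\psi$ evaluated at $1$, and both bounds follow from Cauchy's estimates.
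\end{proof}

\subsection{Passing between arcs}
Put $L_0=\lceil\lambda^2\rceil$ and $\Theta_0=\lambda^{-0.9}$. For $j\ge1$ put
\[
H_j=\big\lceil\lambda^{2.7\,(3/2)^{j-1}}\big\rceil,\qquad L_j=\lceil\lambda H_j\rceil,\qquad\Theta_j=\lambda/H_j.
\]
A direct check gives, for all $j\ge0$,
\begin{equation}\label{eq.scales}
L_j\Theta_j\ge\lambda,\qquad H_{j+1}\ge\lambda^{0.2}L_j,\qquad\Theta_j^2H_{j+1}\le2\lambda^{0.9}.
\end{equation}
Define the arcs
\[
\Gamma_j=\{(1-1/L_j)e^{i\theta}:|\theta|\le\Theta_j\},\qquad
\Gamma_j'=\{(1-1/H_{j+1})e^{i\theta}:|\theta|\le2\Theta_j\}.
\]
By \eqref{eq.lower} and \eqref{eq.scales},
\begin{equation}\label{eq.cross}
|\phi_{u,t}(w)|\ge\exp(-C\lambda^{0.9})\qquad\text{if $w\in\Gamma_j'$ and $t-u\le3H_{j+1}$.}
\end{equation}
We write $\|\mu\|$ for the total variation of a complex measure. The following is a form of the Carleman--Goluzin--Krylov formula \cite{Ai}.

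\begin{lemma}\label{lem.arc}
Let $B\subset\Gamma_j'$ have angular measure at most $1/(\lambda L_j)$. For every complex measure $\mu$ on $\Gamma_j$ there is a complex measure $\mu'$ on $\Gamma_j'\setminus B$ with $\|\mu'\|\le C\|\mu\|$ such that
\[
\Big|\int D\,d\mu-\int D\,d\mu'\Big|\le Ce^{-\lambda}\|\mu\|
\]
for every polynomial $D$ bounded by $1$ on the unit disk.
\end{lemma}
\begin{proof}
Work in the disk of radius $1-1/H_{j+1}$, and let $E$ be its boundary with $\Gamma_j'\setminus B$ removed. Let $h_v$ be harmonic measure from $v\in\Gamma_j$. Its density at angular distance $\theta$ from $v$ is at most $C\min\{L_j,1/(L_j\theta^2)\}$. Hence
\[
h_v(E)\le C/\lambda+C/(L_j\Theta_j)\le C/\lambda.
\]
Let $U$ be the outer function with boundary modulus $e^{-\lambda}$ on $E$ and $1$ elsewhere. Then $|U(v)|=e^{-\lambda h_v(E)}\ge c$, and $D(v)=U(v)^{-1}\int DU\,dh_v$. The part of this integral over $E$ contributes at most $Ce^{-\lambda}$. Take $\mu'=\int U(v)^{-1}(\one_{E^c}U\,h_v)\,d\mu(v)$.
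\end{proof}

\subsection{Windows}
Fix positions $u\le d<n$. At level $j$ we write $a=\max(u,d-L_j)$. For $j\ge1$ let $I_j$ be the set of integers in $[d-2H_j,d-H_j]$. Suppose that $d-u>3H_j$ and $s\in I_j$. The \emph{window} of level $j$ centered at $s$ is
\[
\nu(t)=\E\,\chi(N_{a,t})\quad(t\ge a),\qquad
\chi(k)=(1-1/L_j)^k\exp\Big(-\frac{\lambda(k-k_0)^2}{2H_j^2}\Big),
\]
where $k_0=\sum_{a\le\ell<s}p_\ell$.

\begin{lemma}\label{lem.window}
We have $0\le\nu\le1$ and $\nu(s)\ge c$, and $\nu(t)$ is negligible for $|t-s|\ge H_j/4$. There is a measure $\mu$ on $\Gamma_j$ with $\|\mu\|\le1$ and $|\nu(t)-\int\phi_{a,t}\,d\mu|\le2e^{-\lambda/2}$ for all $t\ge a$.
\end{lemma}
\begin{proof}
The variable $N_{a,s}$ has mean $k_0\le L_j$ and variance at most $L_j\le H_j^2/\lambda$. Jensen's inequality gives $\nu(s)\ge c$.

Let $h=|t-s|\ge H_j/4$. The mean of $N_{a,t}$ is at distance at least $p_-h$ from $k_0$, and $t-a\le L_j+h$. By Hoeffding's inequality, $|N_{a,t}-k_0|\ge p_-h/2$ except with probability $2\exp(-ch^2/(L_j+h))\le2e^{-c\lambda}$. In that case $\chi(N_{a,t})\le e^{-c\lambda}$.

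Finally, $\nu(t)$ is the average of $e^{-i\theta k_0}\phi_{a,t}((1-1/L_j)e^{i\theta})$ over a centered Gaussian $\theta$ of variance $\lambda/H_j^2$. The event $|\theta|>\Theta_j$ has probability at most $2e^{-\lambda/2}$, and we discard it.
\end{proof}

At level $0$ the window is replaced by an approximate point mass at $d$.

\begin{lemma}\label{lem.base}
Let $a=\max(u,d-L_0)$. There is a measure $\mu$ on $\Gamma_0$ with $\|\mu\|\le\exp(C\lambda^{0.9}\log\lambda)$ and
\[
\sum_{d\le t<n}\Big|\int\phi_{a,t}\,d\mu-\one_{t=d}\Big|\le p_-/10.
\]
\end{lemma}
\begin{proof}
For a complex vector $y=(y_t)_{d\le t<n}$ put $D_y=\sum_ty_t\phi_{d,t}$. We claim that
\begin{equation}\label{eq.base}
|y_d|\le\frac{p_-}{10}\|y\|_\infty+\exp(C\lambda^{0.9}\log\lambda)\max_{\Gamma_0}|D_y|.
\end{equation}
We may assume that $\|y\|_\infty=1$ and $|y_d|\ge p_-/10$. The polynomial $f(z)=D_y(zw_d)$ has $f(1)=y_d$, and $|f|\le1/(1-\vartheta)$ on $\Omega$. Lemma \ref{lem.extra} with a large constant $N$ gives a point $v$ with $|v|\le1/2$ and $|D_y(v)|\ge c$. In the disk of radius $1-1/L_0$ we have $|D_y|\le L_0/p_-$, and the harmonic measure of $\Gamma_0$ from $v$ is at least $c\Theta_0$. Since $\log|D_y|$ is subharmonic, $\max_{\Gamma_0}|D_y|\ge\exp(-C\Theta_0^{-1}\log L_0)$. This proves \eqref{eq.base}.

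By the Hahn--Banach theorem there are a vector $r$ with $\|r\|_1\le p_-/10$, and a measure $\mu_1$ on $\Gamma_0$ with $\|\mu_1\|\le\exp(C\lambda^{0.9}\log\lambda)$, such that $y_d=\sum_tr_ty_t+\int D_y\,d\mu_1$ for all $y$. Take $d\mu=d\mu_1/\phi_{a,d}$. By \eqref{eq.lower}, $|\phi_{a,d}|\ge\exp(-C\lambda^{0.2})$ on $\Gamma_0$.
\end{proof}

\subsection{A change of letter is an anchor}\label{sec.anchor}
Here $\x$ is fixed and the $p_k$ are random, as in Theorem \ref{thm.main}.

\begin{lemma}\label{lem.anchor}
Let $j\ge1$ and $d-u>3H_j$. Suppose that $s,s+1\in I_j$ and $x_s\ne x_{s+1}$. Let $\nu$ be the window of level $j$ centered at $s$, let $a'=d-L_{j-1}$, and put
\[
A(w)=\sum_{a\le t<a'}\nu(t)\,p_t\,x_t\,\phi_{t+1,a'}(w).
\]
There is a random variable $Z\ge1$, depending only on $(p_k)_{a\le k<a'}$ and with mean at most $C\rho^2$, such that
\[
|A(w)|\ge\exp(-C\lambda^{0.9})\,(\lambda L_{j-1}Z)^{-4}
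\]
for all $w\in\Gamma'_{j-1}$ outside a set of angular measure at most $1/(\lambda L_{j-1})$.
\end{lemma}
\begin{proof}
Write $p_s=\bar p+\tau$ and $p_{s+1}=\bar p-\tau$. Fix $w$, $\bar p$ and all the other probabilities. This fixes $k_0$, and hence $\chi$. The terms of $A$ with $t\notin\{s,s+1\}$ are symmetric in $p_s,p_{s+1}$ and affine in each. So they are even polynomials in $\tau$ of degree at most two. With $\nu^+=\E\chi(N_{a,s}+1)$, the two remaining terms add up to
\[
\phi_{s+2,a'}(w)\Big[x_s\,\nu(s)\,p_s(q_{s+1}+p_{s+1}w)+x_{s+1}\,p_{s+1}\big(q_s\nu(s)+p_s\nu^+\big)\Big].
\]
The bracket equals $\nu(s)(x_sp_s+x_{s+1}p_{s+1})$ plus a multiple of $p_sp_{s+1}=\bar p^2-\tau^2$. Since $x_s-x_{s+1}=\pm1$, we conclude that
\[
A(w)/A_1(w)=\alpha_0\pm\tau+\alpha_2\tau^2,\qquad A_1(w):=\nu(s)\,\phi_{s+2,a'}(w),
\]
where $\alpha_0,\alpha_2$ and $A_1$ do not depend on $\tau$. On $\Gamma'_{j-1}$ we have $|A_1|\ge\exp(-C\lambda^{0.9})$, by \eqref{eq.cross} and Lemma \ref{lem.window}.

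The polynomial $P(\tau)=\alpha_0\pm\tau+\alpha_2\tau^2$ has Mahler measure at least $1/2$. So for $|\tau|\le1/2$ we have $|P(\tau)|\ge\frac18\prod|\tau-\tau_i|$, where the product is over its at most two roots in the open unit disk. Hence $\int_{-1/2}^{1/2}|P|^{-1/4}d\tau\le C$. The pair $(\bar p,\tau)$ has density at most $2\rho^2$, so $|A(w)/A_1(w)|^{-1/4}$ has mean at most $C\rho^2$. Put
\[
Z=1+\int_{\Gamma'_{j-1}}|A/A_1|^{-1/4}\,d\theta .
\]
Fubini's theorem bounds its mean. Markov's inequality in $\theta$ bounds the measure of the set where $|A/A_1|<(\lambda L_{j-1}Z)^{-4}$.
\end{proof}

\section{Proof of main result: Known probabilities}\label{sec.known}

We fix $d<n$, assume that $x_0,\dots,x_{d-1}$ are known, and build a chain whose expectation reveals $x_d$.

\subsection{The stages}
For $u\le d$, let $j(u)$ be the largest $j\ge1$ with $d-u>3H_j$, or $0$ if there is none. Thus $d-u\le3H_{j(u)+1}$. We define a list of \emph{stages} $(j,u)$, beginning with $(j(0),0)$. A stage with $j=0$ ends the list. A stage with $j\ge1$ is of one of three types.
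\begin{itemize}
\item (anchor) The string is not constant on $I_j$. Let $s$ be the first position with $s,s+1\in I_j$ and $x_s\ne x_{s+1}$. The next stage is $(j-1,u)$.
\item (run) The string equals $\alpha$ on $I_j$, and the first later position $e$ with $x_e\ne\alpha$ satisfies $e<d$. Put $s=d-\lfloor3H_j/2\rfloor$. The next stage is $(j(e+1),e+1)$.
\item (final run) The string equals $\alpha$ on all of $[d-2H_j,d)$. Put $s=d-\lfloor3H_j/2\rfloor$ and $e=d$. The list ends.
\end{itemize}
The list depends only on $x_0,\dots,x_{d-1}$. The levels $j$ strictly decrease along it, so we label the stages by their levels. Every stage with $j\ge1$ has $d-u>3H_j$. Write $u_j$ for the value of $u$ at stage $j$, put $a_j=\max(u_j,d-L_j)$, and for $j\ge1$ let $\nu_j$ be the window centered at the chosen $s$. There are at most $C\log\log n$ stages, and
\begin{equation}\label{eq.prod}
\prod_{j\le j(0)+1}H_j\le n^C.
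\end{equation}

Each stage has a \emph{source} $\sigma_j$, which is a weight on starting positions $v\le a_j$. If the preceding stage is an anchor stage, then $a_j=d-L_j$, and we put
\[
\sigma_j(t+1)=\nu_{j+1}(t)\,p_t\,x_t\quad\text{for }a_{j+1}\le t<a_j,
\]
with $\sigma_j=0$ elsewhere. Otherwise $\sigma_j$ is the unit mass at $u_j$, and $d-u_j\le3H_{j+1}$.

We now choose a kernel that carries the source to the window. Let $W_j\ge1$ and $(\kappa_j(k))_{0\le k<n}$ solve the following linear program. Minimize $W_j$ subject to $|\kappa_j(k)|\le W_j(1-1/H_{j+1})^k$ and to the condition that the numbers
\[
\wt\nu_j(t)=\sum_v\sigma_j(v)\,\E\,\kappa_j(N_{v,t}),\qquad a_j\le t<n,
\]
satisfy
\begin{equation}\label{eq.LP}
\max_t|\wt\nu_j(t)-\nu_j(t)|\le e^{-\lambda/4}\ \text{ if }j\ge1,\qquad
\sum_{t\ge d}|\wt\nu_0(t)-\one_{t=d}|\le p_-/5\ \text{ if }j=0.
\end{equation}

The chain is the concatenation, in order, of the following links from each stage. First comes the counting link with kernel $\kappa_j$, size $W_j$ and scale $H_{j+1}$. It has $b(\eta)=\eta$ at an anchor stage and at level $0$, and $b\equiv1$ otherwise. At a run or final run stage, it is followed by a selecting link of scale $H_j$ with the given $\alpha$ and $e$. To specify this link, put
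\[
r_j=1-1/H_j,\qquad\gamma_j=\sum_{t\in I_j}\nu_j(t)\,p_t\,\phi_{t+1,e}(r_j).
\]
The term $t=s$ shows that $\gamma_j\ge c$. At a run stage take $W'=1/(\gamma_jp_e)$ and $b(\eta)=\one_{\eta\ne\alpha}$. At a final run stage take $W'=1/\gamma_j$ and $b(\eta)=\one_{\eta=\alpha}$. In both cases the size is at most $C$.

\begin{lemma}\label{lem.size}
There is a constant $C_1$ such that, with probability at least $1-n^{-3}$ over $(p_k)$, all the linear programs are feasible and the chain has $M\le Q^{C_1}$.
\end{lemma}
\begin{proof}
Put $A(w)=\sum_v\sigma_j(v)\phi_{v,a_j}(w)$. If the preceding stage is an anchor stage, this is the function in Lemma \ref{lem.anchor} at level $j+1$. Let $Z_j$ and $B$ be the random variable and the exceptional set given there. Otherwise $A=\phi_{u_j,a_j}$, and we put $Z_j=1$ and $B=\emptyset$. In both cases, using \eqref{eq.cross} in the second,
\[
|A|\ge\exp(-C\lambda^{0.9})(\lambda L_jZ_j)^{-4}\qquad\text{on }\Gamma_j'\setminus B.
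\]
Take $\mu$ from Lemma \ref{lem.window} if $j\ge1$ and from Lemma \ref{lem.base} if $j=0$. Take $\mu'$ from Lemma \ref{lem.arc}, and set
\[
\kappa(k)=\operatorname{Re}\int\frac{w^k}{A(w)}\,d\mu'(w).
\]
For $t\ge a_j$ we have $\sum_v\sigma_j(v)\phi_{v,t}=A\,\phi_{a_j,t}$. So this kernel gives $\wt\nu_j(t)=\operatorname{Re}\int\phi_{a_j,t}\,d\mu'$, which is within $Ce^{-\lambda}\|\mu\|$ of $\operatorname{Re}\int\phi_{a_j,t}\,d\mu$. Hence \eqref{eq.LP} holds with room to spare, and
\[
W_j\le\exp(C\lambda^{0.9}\log\lambda)\,(L_jZ_j)^4.
\]
Now $\lambda^{0.9}\log\lambda\cdot\log\log n=o(\log n)$ and $L_j\le H_{j+1}$. By \eqref{eq.prod} we get $M\le n^C\prod_jZ_j^4$.

The variable $Z_j$ depends only on the $p_k$ with $d-L_{j+1}\le k<d-L_j$. These intervals are disjoint, and the list of stages does not depend on $(p_k)$. So the $Z_j$ are independent, and their product has mean at most $(C\rho^2)^{C\log\log n}\le Q^C$. Markov's inequality completes the proof.
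\end{proof}

\subsection{The expectation of the chain}
If the list ends with a final run at level $j$, define for any string $\y$
\[
R^\y=\sum_{t\ge d}p_t\one_{y_t=\alpha}\prod_{d\le\ell<t}\big(q_\ell+p_\ell\,\zeta(y_\ell)\big),
\qquad\zeta(\alpha)=r_j,\quad\zeta(1-\alpha)=w_d.
\]

\begin{lemma}\label{lem.mean}
Suppose that $M\le Q^{C_1}$ and $z=1$, and let $\y$ agree with $\x$ before position $d$. Up to a negligible error, $G^\x(0)-G^\y(0)$ equals
\[
\Delta:=\begin{cases}
\sum_{t\ge d}\wt\nu_0(t)\,p_t\,(x_t-y_t)&\text{if the list ends at level }0,\\
R^\x-R^\y&\text{if it ends with a final run.}
\end{cases}
\]
\end{lemma}
\begin{proof}
Write $\approx$ for equality up to a negligible error. Let $G_j$ belong to the part of the chain that begins with the counting link $(\kappa_j,b)$ of stage $j$, and $G_j^+$ to the part after that link. Put
\[
E_j=\sum_v\sigma_j(v)\big(G_j^\x(v)-G_j^\y(v)\big),\qquad
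\delta_j(t)=p_t\big(b(x_t)G_j^{+,\x}(t+1)-b(y_t)G_j^{+,\y}(t+1)\big).
\]
At the first stage $E_j=G^\x(0)-G^\y(0)$. A counting link does not look at the letters that it skips, so \eqref{eq.rec} gives
\[
E_j=\sum_v\sigma_j(v)\sum_{t\ge v}\E\,\kappa_j(N_{v,t})\,\delta_j(t).
\]
If $j=0$, then $\delta_0(t)=p_t(x_t-y_t)$, so $E_0=\Delta$.

Let $j\ge1$. Terms with $t<a_j$ occur only if $a_j=d-L_j$. All links in $G_j^+$ have scale at most $H_j$, and $L_j\ge\lambda H_j$, so these terms are negligible by \eqref{eq.decay}. Together with \eqref{eq.LP} and $|\delta_j|\le2M$, this gives
\begin{equation}\label{eq.Ej}
E_j\approx\sum_{t\ge a_j}\nu_j(t)\,\delta_j(t).
\end{equation}

\emph{Anchor stage.} By Lemma \ref{lem.window}, $\nu_j(t)$ is negligible for $t\ge a_{j-1}=d-L_{j-1}$. For smaller $t$ we have $\delta_j(t)=p_tx_t(G_{j-1}^\x-G_{j-1}^\y)(t+1)$. By the definition of $\sigma_{j-1}$, we get $E_j\approx E_{j-1}$.

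\emph{Run stage.} Now $\nu_j$ is negligible outside $I_j$. Let $t\in I_j$, and expand $G_j^+(t+1)$ by \eqref{eq.rec}. The selecting link cannot mark a position before $e$, since the letter there is $\alpha$. Any later position carries the factor $q_e+p_ew_e=0$. So only $e$ contributes. If $j'$ is the next stage, then
\[
\delta_j(t)=\gamma_j^{-1}p_t\,\phi_{t+1,e}(r_j)\,(G_{j'}^\x-G_{j'}^\y)(e+1).
\]
By \eqref{eq.Ej} and the definition of $\gamma_j$, we get $E_j\approx E_{j'}$.

\emph{Final run.} Again only $t\in I_j$ matters. The terms of $G_j^+(t+1)$ that mark a position before $d$ are the same for $\x$ and $\y$. The others give
\[
\delta_j(t)=\gamma_j^{-1}p_t\,\phi_{t+1,d}(r_j)\,(R^\x-R^\y).
\]
Hence $E_j\approx R^\x-R^\y$.
\end{proof}

In a final run the test is whether $R^\x$ vanishes.

\begin{lemma}\label{lem.run}
Suppose that the list ends with a final run. If $y_d\ne\alpha$, then $R^\y=0$. If $x_d=\alpha$, then $|R^\x|\ge n^{-4}$ with probability at least $1-Cn^{-3}$ over $(p_k)$.
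\end{lemma}
\begin{proof}
The first claim follows from $q_d+p_dw_d=0$. Suppose that $x_d=\alpha$. If all later letters are $\alpha$, then $R^\x\ge p_d\ge p_-$. Otherwise let $k>d$ be the first position with $x_k\ne\alpha$, and fix all probabilities except $p_k$. Then $R^\x$ is an affine function of $p_k$. At $p_k=p_d$ the factor $q_k+p_kw_d$ vanishes, so
\[
R^\x=\sum_{d\le t<k}p_t\,\phi_{d,t}(r_j)\ge p_- .
\]
If this affine function is smaller than $n^{-4}$ in absolute value anywhere on $[0,1]$, then its slope has absolute value at least $p_-/2$. So it is that small only on a set of length at most $4n^{-4}/p_-$. The density of $p_k$ is at most $\rho\le n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Let $m=2$. For $d=0,\dots,n-1$ the algorithm builds the chain above from the letters it has already found, and aborts if $M>Q^{C_1}$. Let $\y$ consist of these letters followed by a constant letter. That letter is $0$ if the list ends at level $0$, and $1-\alpha$ if it ends with a final run. The algorithm computes $G^\y(0)$ at $z=1$ from \eqref{eq.rec}.

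It also estimates $G^\x(0)$ at $z=1$. To do so, apply Lemma \ref{lem.extra} with $N=\lceil C\log Q\rceil$ to the polynomial $z\mapsto F(\omega)$. By Lemma \ref{lem.chain}, this gives a statistic $\wh F$ with $|\wh F|\le Q^C$ whose expectation is within $n^{-6}$ of $G^\x(0)$ at $z=1$. If the constant in the definition of $T$ is large enough, then by Hoeffding's inequality the average of $\wh F$ over the traces is within $n^{-6}$ of its expectation, except with probability $n^{-3}$. By Lemma \ref{lem.mean} we obtain a number $\wh\Delta$ with $|\wh\Delta-\Delta|\le n^{-5}$.

If the list ends at level $0$, then $|\Delta-p_dx_d|\le p_-/5$ by \eqref{eq.LP}. The algorithm outputs $x_d=1$ exactly when $\wh\Delta>p_-/2$. If the list ends with a final run, it outputs $x_d=\alpha$ exactly when $|\wh\Delta|>n^{-4}/2$, which is justified by Lemma \ref{lem.run}. So, run on the true prefix, step $d$ fails with probability at most $Cn^{-3}$. A union bound over $d$ bounds the total failure probability by $Cn^{-2}$.

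There are $O(n\log\log n)$ linear programs, each of size polynomial in $n$. The coefficients of $F(\omega)$ up to degree $N$, and the number $G^\y(0)$, are computed by dynamic programming over the links and positions. It is enough to compute all coefficients to $n^2$ binary digits. Indeed, the linear programs are feasible with room to spare, and on the event of Lemma \ref{lem.size} rounding errors are amplified by at most $e^{O(n\log n)}$. So the running time is polynomial in $T$.

For $m>2$, fix a letter and replace each letter of each trace by the indicator of that letter, as in \cite{HHP}. This gives traces of a fixed binary string. Reconstructing these $m$ strings recovers $\x$, with failure probability at most $Cmn^{-2}\le1/n$.
\end{proof}

\section{Proof of main result: Hidden probabilities}\label{sec.hidden}

The number of letters retained from a run is a sum of independent Bernoulli variables. It is well known that the law of such a sum is nearly determined by the first few power sums of its parameters; see \cite{DP}. We show that these power sums do not reveal the length of the run. Let $r=\lfloor c_0\log n\rfloor$, where $c_0>0$ is a small constant.

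\begin{lemma}\label{lem.couple}
Let $n/3\le k<n$. There is a coupling of two i.i.d.\ uniform sequences $(p_\ell)_{\ell<k}$ and $(p'_\ell)_{\ell\le k}$ in $[p_-,p_+]$ such that, with probability $1-o(1)$,
\[
\Big|\sum_{\ell<k}p_\ell^{\,j}-\sum_{\ell\le k}(p'_\ell)^j\Big|\le n^{-r/3}\qquad\text{for }1\le j\le r.
\]
\end{lemma}
\begin{proof}
Let $P=(P_1,\dots,P_r)$ be the vector of Legendre polynomials of degrees $1,\dots,r$, orthonormal for the uniform law on $[p_-,p_+]$. On this interval the Euclidean norms of $P$ and $P'$ are at most $r^C$, and $|P(0)|\le C^r$. Put $V=P-P(0)$. Draw $p'_k$ uniformly and let $S_0=-V(p_k')$. If $c_0$ is small, then $|S_0|\le n^{0.1}$.

Choose $r$ disjoint blocks in $[k]$ of size $b=\lfloor k/r\rfloor$, and treat them in turn. If $|S_{i-1}|\le n^{0.1}$, then in block $i$ let $p'_\ell$ be the image of $p_\ell$ under the increasing map that sends the uniform law to the law with relative density $1+\langle S_{i-1},P\rangle/b$. In all other cases let $p'_\ell=p_\ell$. Put
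\[
S_i=S_{i-1}-\sum_{\ell\text{ in block }i}\big(P(p'_\ell)-P(p_\ell)\big).
\]
Given the earlier blocks, with $|S_{i-1}|\le n^{0.1}$, the summands are independent, have mean $S_{i-1}/b$, and have norm at most $r^C|S_{i-1}|/b$. So the conditional mean of $|S_i|^2$ is at most $r^C|S_{i-1}|^2/b$. By Markov's inequality, with probability $1-o(1)$ we have $|S_i|\le n^{-0.4}|S_{i-1}|$ for all $i$. Then
\[
S_r=\sum_{\ell<k}V(p_\ell)-\sum_{\ell\le k}V(p'_\ell)
\]
has norm at most $n^{-r/3}$. For $1\le j\le r$ we have $p^j=\langle v,V(p)\rangle$ with $|v|\le1$, which gives the stated bound.

By the chain rule, the relative entropy of $(p'_\ell)$ with respect to the i.i.d.\ uniform law is at most $rb\,(n^{0.1}/b)^2=o(1)$. So $(p'_\ell)$ can be changed on an event of probability $o(1)$ to have exactly that law.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.hidden}]
Let $k=\lfloor n/2\rfloor$, $\x=0^k1^{n-k}$ and $\y=0^{k+1}1^{n-k-1}$. A trace of either string is determined by its numbers of zeros and ones, and these are independent given the probabilities. Couple the probabilities for $\x$ and $\y$ by applying Lemma \ref{lem.couple} independently to the two runs. Suppose that both couplings succeed.

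For one run, let $\psi(\theta)=\prod_\ell(1+p_\ell(e^{i\theta}-1))$ and $\wt\psi(\theta)$ be the characteristic functions of the count under the two hypotheses. For $|\theta|\le n^{-1/3}$, expanding the logarithms in powers of $e^{i\theta}-1$ gives $|\psi-\wt\psi|\le Cn^{1-r/3}$. For $n^{-1/3}\le|\theta|\le\pi$ both have modulus at most $\exp(-cn^{1/3})$. By Fourier inversion, the laws of one trace are within $Cn^{2-r/3}$ in total variation. For $T\le n^{r/4}$ the laws of $T$ traces are therefore within $o(1)$. Averaging over the coupling completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ai} L.~Aizenberg. \emph{Carleman's Formulas in Complex Analysis}. Kluwer, 1993.
\bibitem{Ba} A.~Barvinok. \emph{Combinatorics and Complexity of Partition Functions}. Springer, 2016.
\bibitem{BKKM} T.~Batu, S.~Kannan, S.~Khanna, and A.~McGregor. Reconstructing strings from random traces. In \emph{Proc.\ SODA}, 2004.
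\bibitem{BVW} A.~Burudgunte, P.~Valiant, and H.~Wang. Quasipolynomial trace reconstruction. arXiv:2607.04073, 2026.
\bibitem{Ch} Z.~Chase. Separating words and trace reconstruction. In \emph{Proc.\ STOC}, 2021.
\bibitem{CDLSS} X.~Chen, A.~De, C.~H. Lee, R.~A. Servedio, and S.~Sinha. Polynomial-time trace reconstruction in the smoothed complexity model. In \emph{Proc.\ SODA}, 2021. arXiv:2008.12386.
\bibitem{DP} C.~Daskalakis and C.~Papadimitriou. Sparse covers for sums of indicators. \emph{Probab.\ Theory Related Fields}, 162, 2015.
\bibitem{DOS} A.~De, R.~O'Donnell, and R.~A. Servedio. Optimal mean-based algorithms for trace reconstruction. In \emph{Proc.\ STOC}, 2017.
\bibitem{HHP} L.~Hartung, N.~Holden, and Y.~Peres. Trace reconstruction with varying deletion probabilities. arXiv:1708.02216, 2017.
\bibitem{HPPZ} N.~Holden, R.~Pemantle, Y.~Peres, and A.~Zhai. Subpolynomial trace reconstruction for random strings and arbitrary deletion probability. \emph{Math.\ Stat.\ Learn.}, 2, 2019.
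\bibitem{HMPW} T.~Holenstein, M.~Mitzenmacher, R.~Panigrahy, and U.~Wieder. Trace reconstruction with constant deletion probability and related results. In \emph{Proc.\ SODA}, 2008.
\bibitem{NP} F.~Nazarov and Y.~Peres. Trace reconstruction with $\exp(O(n^{1/3}))$ samples. In \emph{Proc.\ STOC}, 2017.
\bibitem{OA2} OpenAI. A latest-anchor induction with spectrally compact masks for worst-case trace reconstruction. Preprint, \url{github.com/openai/math}, October 2026.
\bibitem{OA3} OpenAI. Quantitative lower bounds for trace reconstruction. Preprint, \url{github.com/openai/math}, September 2026.
\bibitem{OA1} OpenAI. Uniform quasipolynomial-time trace reconstruction. Preprint, \url{github.com/openai/math}, October 2026.
\bibitem{PZ} Y.~Peres and A.~Zhai. Average-case reconstruction for the deletion channel: subpolynomially many traces suffice. In \emph{Proc.\ FOCS}, 2017.
\end{thebibliography}

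\end{document}
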